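\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\renewcommand{\Im}{{\rm Im}\,}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\invers}{^{-1}}
\newcommand{\del}{\partial}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Harmonic Darboux transforms are dressings]{Harmonic Darboux transforms and iterated simple factor dressing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generalized Darboux transforms of a surface depend on free
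functions. For a constant mean curvature surface, a finite dimensional
family of them, the $\mu$--Darboux transforms, is known to be given by
simple factor dressing. We show that, unless the surface is a round
sphere, no other Darboux transform has constant mean curvature, in any
space form and even up to M\"obius transformations. More generally,
suppose that $k$ arbitrary Darboux transformations lead from a
non--conformal harmonic map into the 2--sphere to another harmonic
map. Then the latter is, up to an isometry, the result of at most $k$
simple factor dressings, and all such dressings occur. Nothing is
assumed about the intermediate maps. For conformal harmonic maps this
fails, and we find all exceptions for a single step.
\end{abstract}

\maketitle

\section{Introduction}

The Gauss map $N: M\to S^2$ of a constant mean curvature surface
$f: M\to\R^3$ is harmonic, and so it has an associated family
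$d_\lambda$, $\lambda\in\C_*$, of flat connections. A
$d_\mu$--parallel line bundle determines a new harmonic map, the simple
factor dressing of $N$ \cite{Uhl,TU}. On the other hand, every
conformal immersion into 4--space has the generalized Darboux
transforms of Bohle, Leschke, Pedit and Pinkall \cite{BLPP}. There is
one for each quaternionic holomorphic section, that is, for each
solution of a Dirac equation. Parallel sections of $d_\mu$ are special
solutions, and they give the $\mu$--Darboux transforms, which have
constant mean curvature \cite{CLP}. Burstall, Dorfmeister, Leschke and
Quintino \cite[Theorem 6.1]{BDLQ} proved that $\mu$--Darboux transforms
and simple factor dressings of a harmonic map are the same, extending
results on the classical Darboux transformation \cite{HJP,Bur,IK}.

Both sides of this correspondence are built from a parallel section.
The Darboux transformation itself involves no spectral parameter, and
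one would like to know whether it preserves harmonicity in any other
way. This has been decided within certain finite dimensional families.
The classical Darboux transforms of constant mean curvature are
$\mu$--Darboux transforms, and so are the transforms of a constant mean
curvature torus which are parametrized by its multiplier spectral curve
\cite{CLP}. The closest result is due to Leschke \cite{Les}. She
considers the Darboux transforms given by parallel sections of the
complexified isothermic family, or of the constrained Willmore family,
of $f$, and shows that those of constant mean curvature are exactly the
$\mu$--Darboux transforms. Darboux transforms which leave the original
surface class do exist, see \cite{CLP,LR}.

In this paper we answer the question for all holomorphic sections and
for any number of steps. Let $N$ be harmonic and not conformal. We show
that \emph{a Darboux transform of $N$ is harmonic if and only if it is
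a $\mu$--Darboux transform} (Theorem \ref{thm:one}), and that \emph{a
$k$--step Darboux transform of $N$ is harmonic if and only if it is, up
to an isometry of $S^2$, the result of at most $k$ simple factor
dressings} (Theorem \ref{thm:main}). The second statement is not an
iteration of the first, since a sequence of Darboux transforms can
leave the harmonic maps and return to them. The assumption on $N$ is
necessary: conformal harmonic maps have two further families of
harmonic Darboux transforms, depending on a free holomorphic function,
and Theorem \ref{thm:one} shows that there are no others.

For surfaces the conclusion holds in a M\"obius invariant form. Let $f$
have nonzero constant mean curvature in $\R^3$ and not be part of a
round sphere. If an iterated Darboux transform of $f$ is M\"obius
congruent to a constant mean curvature surface in a space form, then
this space form is Euclidean and the surface is obtained by dressing
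(Theorems \ref{thm:cmck} and \ref{thm:cmc1}).

The proofs rest on an operator $\Lambda$ which acts on all holomorphic
sections and has the $d_\lambda$--parallel sections as eigenvectors. It
is the shift by two steps in the Laplace sequence of the Dirac
operator; the relation between periodic Laplace sequences and the
sinh--Gordon equation is classical, see \cite{NV}. An iterated Darboux
transformation is a differential operator $X$ between two spaces of
holomorphic sections. (For factorizations of such operators without a
periodicity condition see \cite{She}.) Our main observation is that, if
both ends are harmonic, then $X$ is a generalized eigenvector for
conjugation by the shift. This is reminiscent of the ad--conditions of
Duistermaat and Gr\"unbaum \cite{DG}. The corresponding eigenvector is
a gauge transformation which is a Laurent polynomial in $\lambda$, and
we split it into simple factors by the method of Uhlenbeck \cite{Uhl}.

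\section{Darboux transforms of maps into the 2--sphere}

We use the conventions of \cite{BDLQ}. Thus $\R^4=\H$, $\R^3=\Im\H$ and
$S^2=\{n\in\Im\H\mid n^2=-1\}$. The Riemann surface $M$ is connected,
$\tilde M$ is its universal cover, and $*\omega=\omega\circ J_M$. We
will use the following type argument: if $\omega$ has no zeros and
$*\omega=\omega n$ with $n: M\to S^2$, then $\omega\wedge\eta=0$ if and
only if $*\eta=n\eta$. For $N: M\to S^2$ put
\[
(dN)'=\tfrac12(dN-N*dN),\qquad (dN)''=\tfrac12(dN+N*dN).
\]
The map $N$ is harmonic if and only if these forms are closed, and we
call it \emph{conformal} if one of them vanishes identically. Harmonic
maps are real analytic, so for a non--conformal one both forms are
nonzero on a dense open set.

We regard $\H=\C+j\C$ as $\C^2$, with $i$ acting from the right. Let
$A$ be left multiplication by $\frac12*(dN)'$. Then $N$ is harmonic if
and only if all the connections
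\[
d_\lambda=d+(\lambda-1)A^{(1,0)}+(\lambda\invers-1)A^{(0,1)},
\qquad\lambda\in\C_*,
\]
are flat. If $\varphi$ is $d_\lambda$--parallel then $\varphi j$ is
$d_{\bar\lambda\invers}$--parallel. Given $\mu\in\C_*\setminus S^1$ and
a $d_\mu$--parallel line bundle $L$ over $\tilde M$, let $\pi$ and
$\pi^\perp$ be the projections onto $L$ and $L^\perp=Lj$, and put
\begin{equation}\label{eq:sf}
r_\lambda=\gamma_\lambda\pi+\pi^\perp,\qquad
\gamma_\lambda=\frac{1-\bar\mu\invers}{1-\mu}\,
\frac{\lambda-\mu}{\lambda-\bar\mu\invers}.
\end{equation}
Then $r_\lambda\circ d_\lambda\circ r_\lambda\invers$ is the associated
family of a harmonic map on $\tilde M$, the \emph{simple factor
dressing} of $N$ \cite[Example 3.6]{BDLQ}. For $\mu\in S^1$ the simple
factor dressing is $N$ itself.

Now let $N$ be any smooth map into $S^2$. An $\H$--valued function
$\psi$ is called \emph{$N$--holomorphic} if $*d\psi=Nd\psi$. If $N$ is
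harmonic, such functions are real analytic by ellipticity, and they
include all $d_\lambda$--parallel sections. Let $\varphi$ be
$N$--holomorphic on a connected open set on which neither $\varphi$ nor
$d\varphi$ has zeros, and define $R$ by $*d\varphi=-d\varphi R$. We
call
\[
N^\sharp=-\varphi R\varphi\invers
\]
the \emph{Darboux transform} of $N$ by $\varphi$. In terms of
$\theta=d\varphi\,\varphi\invers$ it is characterized by
\begin{equation}\label{eq:theta}
*\theta=N\theta=\theta N^\sharp .
\end{equation}
For $N$--holomorphic $\psi$ we write $d\psi=d\varphi\,\psi_\varphi$ and
put
\[
X_\varphi\psi=\psi-\varphi\psi_\varphi .
\]

\begin{lemma}\label{lem:darboux}
$X_\varphi$ is a quaternionic linear first order differential operator
from $N$--holomorphic to $N^\sharp$--holomorphic sections. It fixes the
constants and has kernel $\varphi\H$. Moreover, $-N$ is the Darboux
transform of $-N^\sharp$ by $\varphi/|\varphi|^2$.
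\end{lemma}
\begin{proof}
From $d\varphi\wedge d\psi_\varphi=0$ we get
$*d\psi_\varphi=-Rd\psi_\varphi$. The claims on $X_\varphi$ now follow
from $d(X_\varphi\psi)=-\varphi\,d\psi_\varphi$. Replacing $\varphi$ by
$\varphi/|\varphi|^2=\bar\varphi\invers$ replaces $\theta$ by
$-\bar\theta$, so the last claim is the conjugate of \eqref{eq:theta}.
\end{proof}

Suppose that $N$ is the left normal of a conformal immersion $f$ into
$\R^4$, that is, $*df=Ndf$. In this affine chart the Darboux transforms
of \cite{BLPP} are the maps $f^\sharp=f+\varphi\beta\invers$ with
$d\varphi=-df\beta$. Hence $f^\sharp=X_\varphi f$, and $N^\sharp$ is
the left normal of $f^\sharp$. Neither depends on a constant right
factor of $\varphi$. A \emph{$k$--step Darboux transform} $N_k$ of $N$,
or $f_k$ of $f$, is the result of $k$ such steps on a connected open
subset of $\tilde M$, each with an arbitrary holomorphic section of the
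preceding map. By Lemma \ref{lem:darboux} it comes with a quaternionic
linear differential operator
\begin{equation}\label{eq:X}
X=X_{\varphi_k}\circ\dots\circ X_{\varphi_1},\qquad X1=1,\qquad Xf=f_k,
\end{equation}
of order at most $k$ from $N$--holomorphic to $N_k$--holomorphic
sections.

If $N$ is harmonic and $\varphi$ is $d_\mu$--parallel, $\mu\neq1$, we
speak of a \emph{$\mu$--Darboux transform}. The map so named in
\cite{BDLQ} is $-N^\sharp$; our sign is the one which is needed for
iteration.

\begin{theorem}[{\cite[Theorems 5.3 and 6.1]{BDLQ}}]\label{thm:BDLQ}
Let $N$ be harmonic and let $N^\sharp$ be its Darboux transform by a
$d_\mu$--parallel section $\varphi$, $\mu\ne1$. Then $-N^\sharp$ is the
simple factor dressing of $N$ given by $\mu$ and $\varphi\C$. In
particular, $N^\sharp$ is harmonic.
\end{theorem}

As $\mu$ runs through $\C_*\setminus\{1\}$, the number
$\kappa=i\frac{\mu+1}{\mu-1}$ runs through $\C\setminus\{\pm i\}$. The
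formula for $d_\mu$ in the proof of \cite[Theorem 5.3]{BDLQ} reads
$d_\mu\varphi=d\varphi-(dN)'\beta$ with
$\beta=(\varphi\kappa-N\varphi)(1+\kappa^2)\invers$. Solving for
$\varphi$, we see that $\varphi$ is $d_\mu$--parallel if and only if
there is $\beta$ with
\begin{equation}\label{eq:parallel}
d\varphi=(dN)'\beta,\qquad\varphi=N\beta+\beta\kappa .
\end{equation}

\begin{lemma}\label{lem:sign}
Let $N$ be harmonic and not conformal. If $N^\sharp$ is a
$\mu$--Darboux transform of $N$, then $-N^\sharp$ is a $\mu$--Darboux
transform of $-N$ wherever $(dN)''\neq0$.
\end{lemma}
\begin{proof}
By \eqref{eq:parallel} we have $R=\beta\invers N\beta$ and
$N^\sharp=-N-\beta\kappa\beta\invers+\varphi\kappa\varphi\invers$. Put
$\alpha=\varphi(1+\kappa^2)\invers$. Then $\beta=-N\alpha+\alpha\kappa$,
and differentiation gives $d\beta=-(dN)''\alpha$. This is
\eqref{eq:parallel} for the map $-N$ and the section $\beta$. The
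resulting transform is
$N-\alpha\kappa\alpha\invers+\beta\kappa\beta\invers=-N^\sharp$.
\end{proof}

\section{Holomorphic sections and the spectral shift}

Let $U$ be a disc with coordinate $z$, and write $\del=\del_z$,
$\dbar=\del_{\bar z}$. By a \emph{chain} on $U$ we mean smooth complex
functions $b_n=(-1)^nb$, $a_n=a_{n+2}$ and $c_n=c_{n+2}$, $n\in\Z$,
with $c_0=\bar a_0$ and
\begin{equation}\label{eq:flat}
\dbar a_n=-2\bar b_na_n,\quad \del c_n=-2b_nc_n,\quad
\dbar b_n+\del\bar b_n=a_nc_n-a_{n-1}c_{n-1}.
\end{equation}
In particular $a_0a_1$ is holomorphic and $c_0c_1$ is antiholomorphic.
The chain is \emph{regular} if no $a_n$ or $c_n$ has a zero. Equations
\eqref{eq:flat} are the compatibility conditions of the linear system
\begin{equation}\label{eq:chain}
\del u_n=b_nu_n+a_nu_{n+1},\qquad
\dbar u_n=-\bar b_nu_n-c_{n-1}u_{n-1},\qquad n\in\Z.
\end{equation}
Two of these equations involve only $u_0$ and $u_1$. They form the
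\emph{Dirac equation}
\begin{equation}\label{eq:dirac}
\del u_0=bu_0+a_0u_1,\qquad\dbar u_1=\bar bu_1-\bar a_0u_0 .
\end{equation}
For $\chi=u_1+ju_0$ and $\Theta=b\,dz-\bar b\,d\bar z-ja_0dz$ it can be
written as
\begin{equation}\label{eq:diracH}
*(d\chi+\Theta\chi)=i(d\chi+\Theta\chi).
\end{equation}
Imposing $u_{n+2}=\lambda u_n$ reduces \eqref{eq:chain} to the Dirac
equation together with
\begin{equation}\label{eq:lambda}
\del u_1=-bu_1+\lambda a_1u_0,\qquad
\dbar u_0=-\bar bu_0-\lambda\invers c_1u_1 .
\end{equation}

Every harmonic map $N: U\to S^2$ gives a chain. Write $N=eie\invers$
with $|e|=1$, define $b,a_0,a_1$ by
\[
e\invers de=b\,dz-\bar b\,d\bar z+j(-a_0dz+\bar a_1d\bar z),
\]
and put $c_n=\bar a_n$. Then
\[
(dN)'=2ej\bar a_1i\,d\bar z\,e\invers,\qquad
(dN)''=-2eja_0i\,dz\,e\invers,
\]
and $A$ is multiplication by $ej\bar a_1d\bar z\,e\invers$. It follows
that $\psi=e(u_1+ju_0)$ is $N$--holomorphic if and only if
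\eqref{eq:dirac} holds, and $d_\lambda$--parallel if and only if
\eqref{eq:lambda} holds as well. The flatness of all $d_\lambda$ is
\eqref{eq:flat}. We identify holomorphic sections with solutions of the
Dirac equation in this way. The chain is regular on some subdisc if and
only if $N$ is not conformal.

\begin{lemma}\label{lem:prolong}
For a regular chain, every solution $(u_0,u_1)$ of the Dirac equation
extends uniquely to a solution $(u_n)_{n\in\Z}$ of \eqref{eq:chain}.
\end{lemma}
\begin{proof}
Suppose that $u_n,u_{n+1}$ satisfy the equations for $\del u_n$ and
$\dbar u_{n+1}$. Put $v=(\del-b_{n+1})u_{n+1}$ and
$\tilde v=(\dbar+\bar b_n)u_n$. Using \eqref{eq:flat}, but not
regularity, we compute
\begin{equation}\label{eq:v}
(\dbar+\bar b_{n+1})v=-a_{n+1}c_{n+1}u_{n+1},\qquad
(\del-b_n)\tilde v=-a_{n-1}c_{n-1}u_n .
\end{equation}
We are forced to set $u_{n+2}=v/a_{n+1}$ and
$u_{n-1}=-\tilde v/c_{n-1}$. By \eqref{eq:flat} and \eqref{eq:v} the
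equations for $\dbar u_{n+2}$ and $\del u_{n-1}$ then hold, and we
continue inductively.
\end{proof}

Each $u_n$ is thus a differential operator on solutions $\psi$ of the
Dirac equation. Since the chain has period two,
\[
u_n(\Lambda\psi)=u_{n+2}(\psi)
\]
defines an invertible complex linear operator $\Lambda$ on these
solutions, which we call the \emph{spectral shift}. Its eigenvectors
with eigenvalue $\lambda$ are the solutions of \eqref{eq:lambda}. For a
harmonic map they are the $d_\lambda$--parallel sections.

From now on $N$ is a harmonic map whose chain on $U$ is regular. By an
\emph{expression} we mean a complex linear differential operator from
$N$--holomorphic sections to complex functions.

\begin{lemma}\label{lem:expr}
\begin{enumerate}
\item Every expression is a finite sum $\xi=\sum_m\xi^mu_m$ with unique
smooth coefficients, and it is determined by its values on the parallel
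sections of the $d_\lambda$. If $\xi$ has order at most $k$ then only
$-k\le m\le k+1$ occur.
\item Let $\xi\neq0$ and let $g$ be a function. The highest index
occurring in $(\del-g)\xi$ is one more than in $\xi$, and the lowest
index occurring in $(\dbar-g)\xi$ is one less than in $\xi$. In
particular, neither expression is zero.
\end{enumerate}
\end{lemma}
\begin{proof}
The existence of the sum and the bound on $m$ follow from
\eqref{eq:chain} by induction on the order. On a $d_\lambda$--parallel
section, $\xi$ has the value
$u_0\sum_m\xi^{2m}\lambda^m+u_1\sum_m\xi^{2m+1}\lambda^m$. At a given
point $u_0$, $u_1$ and $\lambda\in\C_*$ are arbitrary, so these values
determine the coefficients. Part (2) follows from \eqref{eq:chain} and
regularity.
\end{proof}

For example, the complex linear differential operators
$\psi\mapsto-(\Lambda(\psi j))j$ and $\Lambda\invers$ agree on parallel
sections. Therefore
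\begin{equation}\label{eq:real}
\Lambda(\psi j)=(\Lambda\invers\psi)j .
\end{equation}

\section{Intertwining operators}

Consider a second chain on $U$, whose data we mark with a hat. An
\emph{intertwiner} is a complex linear differential operator $X$ which
maps $N$--holomorphic sections to solutions of the Dirac equation of
the second chain. The operators \eqref{eq:X} are examples when $N_k$ is
harmonic. We first show that the second chain cannot degenerate.

\begin{lemma}\label{lem:regular}
Let $X$ be an intertwiner such that $X\psi$ has no zeros for some
$\psi$. Then the second chain is regular on a dense open subset of $U$.
\end{lemma}
\begin{proof}
Otherwise there is a disc on which either $\hat a_0=0$, or $\hat a_0$
has no zeros and $\hat a_1\hat c_1=0$. The expressions
$\xi_0=\hat u_0\circ X$ and $\xi_1=\hat u_1\circ X$ satisfy the second
Dirac equation. We apply Lemma \ref{lem:expr}(2) on this disc. In the
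first case $(\del-\hat b)\xi_0=0$ and $(\dbar-\bar{\hat b})\xi_1=0$, so
that $\xi_0=\xi_1=0$. In the second case \eqref{eq:v} gives
$(\dbar-\bar{\hat b})(\del+\hat b)\xi_1=0$. Thus $\xi_1=0$, and then
$\xi_0=0$ by the Dirac equation. In both cases $X\psi$ vanishes on the
disc, a contradiction.
\end{proof}

Now let both chains be regular on $U$. The spectral shifts act on
intertwiners by
\[
\sigma X=\hat\Lambda\circ X\circ\Lambda\invers .
\]
The next theorem is the key step. The highest coefficients of $X$
control the action of $\sigma$ in one way and the lowest coefficients
in another, and the two must agree.

\begin{theorem}\label{thm:nilpotent}
Let $X\neq0$ be an intertwiner of order at most $k$ between regular
chains. Then there are $-k\le l\le t\le k$ such that
\begin{equation}\label{eq:band}
\hat u_n\circ X=\sum_{p=l}^tx_p(n)\,u_{n+p}\qquad\text{for all }n\in\Z,
\end{equation}
with $x_l\ne0$ and $x_t\neq0$. The function
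$\nu=a_0a_1/(\hat a_0\hat a_1)$ is constant, and
\[
(\sigma-\nu)^sX=0\qquad\text{for some }s\geq1 .
\]
Moreover, $(\sigma-\nu)X$ contains only terms with $l<p<t$.
\end{theorem}
\begin{proof}
The expressions $\xi_n=\hat u_n\circ X$ satisfy the system
\eqref{eq:chain} of the second chain. If one of them were zero, all
would be. By Lemma \ref{lem:expr}(2) the highest index in $\xi_n$ is
therefore $n+t$ and the lowest is $n+l$, with $t$ and $l$ independent
of $n$. Lemma \ref{lem:expr}(1), applied to $\xi_1$ and to $\xi_0$,
gives $t\le k$ and $l\ge-k$. This proves \eqref{eq:band}.

Put $x_p=0$ for $p\notin[l,t]$. Comparing coefficients in the equations
for $\del\xi_n$ and $\dbar\xi_n$ gives
\begin{align}
\hat a_nx_p(n+1)-a_{n+p}x_p(n)
&=\bigl(\del+b_{n+p+1}-\hat b_n\bigr)x_{p+1}(n),\label{eq:top}\\
c_{n+p-1}x_p(n)-\hat c_{n-1}x_p(n-1)
&=\bigl(\dbar-\bar b_{n+p-1}+\bar{\hat b}_n\bigr)x_{p-1}(n).
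\label{eq:bottom}
\end{align}
The coefficients of $\sigma X$ are $x_p(n+2)$, so we also write
$\sigma$ for the shift $n\mapsto n+2$ on sequences of functions. Let
\[
F=\frac{a_0a_1}{\hat a_0\hat a_1},\qquad
G=\frac{\hat c_0\hat c_1}{c_0c_1}.
\]
Then $F$ is holomorphic and $G$ is antiholomorphic. We use
\eqref{eq:top} for two consecutive values of $n$. This shows that
$(\sigma-F)x_p$ is a linear combination, with 2--periodic coefficients,
of $x_{p+1}$, $\del x_{p+1}$ and their shifts by one. In the same way
\eqref{eq:bottom} expresses $(\sigma-G)x_p$ through $x_{p-1}$,
$\dbar x_{p-1}$ and their shifts. In particular,
\begin{equation}\label{eq:extreme}
(\sigma-F)x_t=0,\qquad(\sigma-G)x_l=0 .
\end{equation}

Let $\mathcal S_F$ be the space of sequences of smooth functions which
are annihilated by some power of $\sigma-F$. It is stable under shifts
and under multiplication by 2--periodic sequences. It is also stable
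under $\del$ and $\dbar$. Indeed, $(\sigma-F)^sx=0$ implies
\[
(\sigma-F)^s\del x=s(\del F)(\sigma-F)^{s-1}x,
\]
so that $(\sigma-F)^{s+1}\del x=0$, and likewise for $\dbar$. The same
holds for $\mathcal S_G$. Descending induction on $p$ now shows that
all $x_p$ lie in $\mathcal S_F$, and ascending induction shows that
they all lie in $\mathcal S_G$.

At a point $z_0$ where $F(z_0)\neq G(z_0)$, the polynomials
$(\sigma-F(z_0))^s$ and $(\sigma-G(z_0))^s$ are coprime, so all
$x_p(n)$ vanish at $z_0$. As $X\ne0$, we have $F=G$ on a nonempty open
set. Hence $F$ and $G$ are equal to the same constant $\nu$ on $U$. The
two remaining claims follow from $x_p\in\mathcal S_F$ and from
\eqref{eq:extreme}.
\end{proof}

We call a complex space $P\neq0$ of holomorphic sections
\emph{unipotent} if it is finite dimensional and $\Lambda$--invariant,
and $\Lambda-1$ is nilpotent on $P$. The constant sections form a
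unipotent space because $d_1=d$.

\begin{cor}\label{cor:eigen}
In the situation of Theorem \ref{thm:nilpotent}, let $P$ be unipotent.
Then $XP$ is annihilated by a power of $\hat\Lambda-\nu$.
\end{cor}
\begin{proof}
For $\psi\in P$ and $n\geq0$, the section
\[
(\nu\invers\hat\Lambda)^nX\psi=\bigl((\nu\invers\sigma)^nX\bigr)(\Lambda^n\psi)
\]
depends polynomially on $n$. Its differences of high order therefore
vanish.
\end{proof}

\section{Polynomial gauges and simple factor dressing}

In this section the second chain is that of a harmonic map $\hat N$
with associated family $\hat d_\lambda$. A \emph{polynomial gauge} from
$N$ to $\hat N$ is a nonzero Laurent polynomial
$Y(\lambda)=\sum Y_m\lambda^m$, whose coefficients are smooth maps from
$U$ to the complex endomorphisms of $\H$, such that
\[
\hat d_\lambda\circ Y(\lambda)=Y(\lambda)\circ d_\lambda .
\]
The operator $Y=\sum Y_m\Lambda^m$ acts as $Y(\lambda)$ on
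$d_\lambda$--parallel sections. It is an intertwiner by Lemma
\ref{lem:expr}(1).

Applied to $(\lambda-\bar\mu\invers)r_\lambda$, this observation and
Lemma \ref{lem:regular} show that \emph{a simple factor dressing of a
non--conformal harmonic map is not conformal}.

Now assume that both chains are regular. Then the operator $Y$ of a
polynomial gauge satisfies $\sigma Y=Y$, again by Lemma
\ref{lem:expr}(1). Conversely, an intertwiner $Y\ne0$ with $\sigma Y=Y$
has 2--periodic coefficients $y_p(n)$, $l\le p\le t$, in
\eqref{eq:band}. It comes from the polynomial gauge which, in the
coordinates $(u_0,u_1)$ and $(\hat u_0,\hat u_1)$, is
\begin{equation}\label{eq:matrix}
Y(\lambda)=\sum_{p=l}^t\diag\bigl(y_p(0),y_p(1)\bigr)S^p,\qquad
S=\begin{pmatrix}0&1\\ \lambda&0\end{pmatrix}.
\end{equation}

\begin{lemma}\label{lem:det}
The determinant of \eqref{eq:matrix} is constant on $U$. As a Laurent
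polynomial it has highest degree $t$ and lowest degree $l$. In
particular, it has $t-l$ zeros in $\C_*$, counted with multiplicity.
\end{lemma}
\begin{proof}
The systems \eqref{eq:dirac}, \eqref{eq:lambda} are trace free, which
gives the first claim. As $\lambda\to\infty$, the matrix
$Y(\lambda)S^{-t}$ tends to a triangular matrix with diagonal entries
$y_t(0),y_t(1)$. By \eqref{eq:top} with $p=t$ these two functions have
the same zeros, so their product is not identically zero. Since
$\det S=-\lambda$, the highest degree is $t$. For the lowest degree we
use $Y(\lambda)S^{-l}$ as $\lambda\to0$, and \eqref{eq:bottom}.
\end{proof}

For a complex linear operator $X$ put $X^j\psi=-(X(\psi j))j$. Thus
$X^j=X$ if and only if $X$ is quaternionic linear. By \eqref{eq:real}
we have $(\sigma X)^j=\sigma\invers(X^j)$. On polynomial gauges the
operation becomes $Y^j(\lambda)=Y(\bar\lambda\invers)^j$, and we use
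the same formula for gauges which are rational in $\lambda$. We call
$Y$ \emph{real} if $Y^j=\rho Y$ for a rational function
$\rho(\lambda)$. The simple factor \eqref{eq:sf} is real, with
$\rho=\gamma_\lambda\invers$. The following is Uhlenbeck's
factorization argument \cite{Uhl}, with a count of the factors.

\begin{theorem}\label{thm:factor}
Let $Y$ be a real polynomial gauge from $N$ to $\hat N$, and let
$\delta$ be the number of zeros of $\det Y$ in $\C_*$. Then
$\hat N=\pm q\check Nq\invers$, where $q\in\H_*$ is constant and
$\check N$ is obtained from $N$ by at most $\delta/2$ simple factor
dressings.
\end{theorem}
\begin{proof}
We use induction on $\delta$. By analyticity we may shrink $U$ at any
stage. Since $Y(\lambda)$ is parallel, its rank is constant on $U$. If
$Y(\mu)=0$ for some $\mu\in\C_*$, we divide $Y$ by $\lambda-\mu$, which
lowers $\delta$ by two. So we may assume that $Y(\lambda)\neq0$ for all
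$\lambda\in\C_*$. The same is then true of $Y^j$, and $\rho$ has no
zeros or poles in $\C_*$.

If $\delta=0$, then $l=t$ by Lemma \ref{lem:det}. By \eqref{eq:matrix},
$Y(1)$ maps the two eigenbundles $e\C$ and $ej\C$ of $N$ to those of
$\hat N$, in one of the two possible orders. The map $Y(1)$ is constant
because $d_1=\hat d_1=d$. By reality it is a complex multiple of left
multiplication by some $q\in\H_*$. Hence $\hat N=\pm qNq\invers$.

If $\delta>0$, choose $\mu\in\C_*$ with $\det Y(\mu)=0$. Then
$L=\ker Y(\mu)$ is a $d_\mu$--parallel line bundle. By reality
$\ker Y(\bar\mu\invers)=Lj\neq L$, so that $\mu\notin S^1$. Let
$r_\lambda$ be the simple factor of $\mu$ and $L$, and let $N^\circ$ be
the corresponding dressing of $N$. After shrinking $U$, the chain of
$N^\circ$ is regular. Now
\[
Y^\circ(\lambda)=\frac{Y(\lambda)r_\lambda\invers}{\lambda-\bar\mu\invers}
=\frac{1-\mu}{1-\bar\mu\invers}\,\frac{Y(\lambda)\pi}{\lambda-\mu}
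+\frac{Y(\lambda)\pi^\perp}{\lambda-\bar\mu\invers}
\]
has no poles in $\C_*$, and so it is a real polynomial gauge from
$N^\circ$ to $\hat N$. Its determinant is a constant multiple of
$\det Y/\bigl((\lambda-\mu)(\lambda-\bar\mu\invers)\bigr)$ and has
$\delta-2$ zeros. The induction hypothesis applies to $Y^\circ$.
\end{proof}

The maps $n\mapsto\pm qnq\invers$ are exactly the isometries of $S^2$.
Note also that if $U\subset\tilde M$ and $N$ is defined on $\tilde M$,
the line bundles in the proof extend by parallel transport. Thus
$\check N$ is defined on all of $\tilde M$.

\begin{theorem}\label{thm:intertwine}
Let $N$ and $\hat N$ be harmonic maps with regular chains on $U$. Let
$X$ be a quaternionic linear intertwiner of order at most $k$ which
maps a unipotent space $P$ isomorphically onto a unipotent space
$\hat P$.
\begin{enumerate}
\item Up to an isometry of $S^2$, the map $\hat N$ is obtained from $N$
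by at most $k$ simple factor dressings.
\item If $k=1$ then $\hat\Lambda X=X\Lambda$.
\end{enumerate}
\end{theorem}
\begin{proof}
Corollary \ref{cor:eigen} shows that $\nu=1$. By Theorem
\ref{thm:nilpotent} there is a largest $s\ge0$ such that
$Y=(\sigma-1)^sX$ is not zero. Then $\sigma Y=Y$, so $Y$ is a
polynomial gauge. It is real since
\[
Y^j=(\sigma\invers-1)^sX=(-\sigma\invers)^sY=(-1)^sY .
\]
Only terms with $|p|\le k$ occur in $Y$, so $\delta\le2k$ by Lemma
\ref{lem:det}. Theorem \ref{thm:factor} gives (1).

Let $k=1$ and suppose that $Z=(\sigma-1)X$ is not zero. By Theorem
\ref{thm:nilpotent}, $Z$ has only the term $p=0$. The same theorem,
applied to $Z$, gives $\sigma Z=Z$. By Lemma \ref{lem:det}, $Z$ is
multiplication by an invertible matrix function. Since
$Z=\hat\Lambda X\Lambda\invers-X$ maps $P$ to $\hat P$, it is an
isomorphism between these spaces, and $\hat\Lambda Z=Z\Lambda$. The
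endomorphism $B=Z\invers X$ of $P$ therefore satisfies
$\Lambda B\Lambda\invers-B=\id_P$. Taking traces gives $\dim P=0$, a
contradiction.
\end{proof}

\section{Harmonic Darboux transforms}

We can now identify the harmonic maps which are reached from a given
one by Darboux transformations.

\begin{theorem}\label{thm:main}
Let $N: M\to S^2$ be a non--conformal harmonic map and let $N_k$ be a
$k$--step Darboux transform of $N$. Then $N_k$ is harmonic if and only
if, up to an isometry of $S^2$, it is obtained from $N$ by at most $k$
simple factor dressings. In this case $N_k$ extends to a non--conformal
harmonic map on $\tilde M$.

Conversely, if $\check N$ is obtained from $N$ by $k$ simple factor
dressings, then $(-1)^k\check N$ is a $k$--step Darboux transform of
$N$ near every point of a dense open subset of $\tilde M$.
\end{theorem}
\begin{proof}
Dressings are harmonic, so assume that $N_k$ is harmonic. Choose a disc
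in its domain on which the chain of $N$ is regular. The operator $X$ of
\eqref{eq:X} is an intertwiner with $X1=1$. By Lemma \ref{lem:regular}
the chain of $N_k$ is regular on a smaller disc. Theorem
\ref{thm:intertwine}, with $P=\hat P$ the space of constants, gives the
claim on this disc. By analyticity it holds on the whole domain of
$N_k$.

For the converse let $N=\check N_0,\check N_1,\dots,\check N_k=\check N$
be the successive dressings. None of them is conformal. On a dense open
set, $-\check N_{m+1}$ is a $\mu$--Darboux transform of $\check N_m$ by
Theorem \ref{thm:BDLQ}, and $\check N_{m+1}$ is one of $-\check N_m$ by
Lemma \ref{lem:sign}. The maps $(-1)^m\check N_m$ thus form a sequence
of Darboux transforms.
\end{proof}

For a single step we can describe the sections themselves, and we need
no assumption on the harmonic map.

\begin{theorem}\label{thm:one}
Let $N: M\to S^2$ be harmonic and let $N^\sharp$ be its Darboux
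transform by a holomorphic section $\varphi$. Then $N^\sharp$ is
harmonic if and only if at least one of the following holds:
\begin{enumerate}
\item $\varphi q$ is $d_\mu$--parallel for some $q\in\H_*$ and
$\mu\in\C_*\setminus\{1\}$, so that $-N^\sharp$ is a simple factor
dressing of $N$;
\item $\varphi\invers N\varphi$ is constant;
\item $\varphi\invers N^\sharp\varphi$ is constant.
\end{enumerate}
In case (2) we have $(dN)''=0$, and in case (3) we have $(dN)'=0$. In
particular, if $N$ is not conformal then its harmonic Darboux
transforms are exactly its $\mu$--Darboux transforms.
\end{theorem}
\begin{proof}
We begin with some identities. Differentiating
$Nd\varphi=-d\varphi R$ gives
$(dN)'\wedge d\varphi=d\varphi\wedge(dR)'$ by type. Thus $(dN)'=0$ if
and only if $(dR)'=0$. Next,
$dN^\sharp=[\theta,N^\sharp]-\varphi\,dR\,\varphi\invers$, and
\eqref{eq:theta} shows that
$*[\theta,N^\sharp]=-N^\sharp[\theta,N^\sharp]$. Hence
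\begin{equation}\label{eq:types}
(dN^\sharp)'=-\varphi(dR)''\varphi\invers,\qquad
(dN^\sharp)''=[\theta,N^\sharp]-\varphi(dR)'\varphi\invers .
\end{equation}
Finally, the symmetry
$(N,N^\sharp,\varphi)\mapsto(-N^\sharp,-N,\varphi/|\varphi|^2)$ of
Lemma \ref{lem:darboux} exchanges (2) and (3). It also exchanges the
conditions $(dN)'=0$ and $(dN^\sharp)''=0$, and the conditions
$(dN)''=0$ and $(dN^\sharp)'=0$.

In case (1), $N^\sharp$ is harmonic by Theorem \ref{thm:BDLQ}. In case
(3), $R$ is constant, so $(dN)'=0$ and $(dN^\sharp)'=0$. By symmetry,
$(dN)''=0$ and $(dN^\sharp)''=0$ in case (2). In both cases $N^\sharp$
is harmonic.

Now let $N^\sharp$ be harmonic, and assume first that $N$ is not
conformal. As in the previous proof, Theorem \ref{thm:intertwine}
applies to $X_\varphi$ on some disc. By its second part the kernel
$\varphi\H$ of $X_\varphi$ is $\Lambda$--invariant. This complex
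2--dimensional space contains an eigenvector $\varphi q$. Its
eigenvalue $\mu$ is not $1$ because $\varphi$ is not constant. So
$d_\mu(\varphi q)=0$ on the disc, and everywhere by analyticity. This
is (1).

It remains to treat conformal $N$. Then $N^\sharp$ is conformal too,
since otherwise Theorem \ref{thm:main} would show that the Darboux
transform $-N$ of $-N^\sharp$ is not conformal.

Suppose that $(dN)'=0$, so that $(dR)'=0$. If $(dN^\sharp)''=0$, then
$\theta$ commutes with $N^\sharp$ by \eqref{eq:types}, and
$N^\sharp=N$ by \eqref{eq:theta}. So $(dN^\sharp)'=0$ in any case. Now
\eqref{eq:types} gives $dR=0$, which is (3). By symmetry,
$(dN^\sharp)''=0$ implies (2).

In the remaining case $dN=(dN)'$ is not identically zero and
$(dN^\sharp)'=0$, that is, $(dR)''=0$. On a disc where $dN$ has no
zeros we write $d\varphi=dN\beta$ and $\tau=d\beta\,\beta\invers$. Then
$R=\beta\invers N\beta$, and $dN\wedge d\beta=0$ gives $*\tau=-N\tau$.
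It follows that $(dR)''=\beta\invers[N,\tau]\beta$. Therefore
$\tau=\tau_0+\tau_1N$ with real 1--forms $\tau_0,\tau_1$, and
$d\tau=\tau\wedge\tau=0$. The component of this equation which is
orthogonal to $1$ and $N$ is $\tau_1\wedge dN=0$. Since $dN$ has rank
two we get $\tau_1=0$, and then $\tau_0=0$ from $*\tau=-N\tau$.

Thus $\beta$ is constant and $\varphi=N\beta+\beta\kappa$ with a
constant $\kappa\in\H$. After multiplying $\varphi$ by a constant from
the right we may assume that $\kappa\in\C$. If $\kappa=\pm i$ then
$N\varphi=\varphi\kappa$, which is (2). Otherwise \eqref{eq:parallel}
gives (1). By analyticity these conclusions extend from the disc to the
domain of $\varphi$.
\end{proof}

In particular, if a surface in $\R^4$ has non--conformal harmonic left
normal, then a Darboux transform has harmonic left normal only if it is
a $\mu$--Darboux transform. This applies to the non--minimal
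Hamiltonian stationary Lagrangian surfaces studied in \cite{LR}.

\begin{example}
Theorem \ref{thm:main} fails for conformal maps. Let $g$ and $g^\sharp$
be non--constant holomorphic functions on a disc, such that
$g-g^\sharp$ and $\del g^\sharp$ have no zeros. Choose a holomorphic
$v$ with $\del v=\del g^\sharp/(g-g^\sharp)$ and put
$\varphi=(1+jg^\sharp)e^v$. Then $d\varphi=(1+jg)e^vdv$, so that $R=-i$
and
\[
N=(1+jg)\,i\,(1+jg)\invers,\qquad
N^\sharp=(1+jg^\sharp)\,i\,(1+jg^\sharp)\invers .
\]
For fixed $N$, the harmonic map $N^\sharp$ depends on a free function.
Dressing by $k$ simple factors involves only finitely many parameters.
\end{example}

\begin{example}
The intermediate maps in Theorem \ref{thm:main} need not be harmonic.
Let $\varphi_1,\varphi_2$ be nonzero parallel sections for
$\mu_1,\mu_2\neq1$, where $\mu_2\notin\{\mu_1,\bar\mu_1\invers\}$, and
put $\varphi=\varphi_1+\varphi_2$. The space $\varphi\H$ contains no
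eigenvector of $\Lambda$, so the transform $N_1$ by $\varphi$ is not
harmonic. Take $X_\varphi\varphi_1$ for the second step. The resulting
operator \eqref{eq:X} fixes $1$ and annihilates $\varphi_1$ and
$\varphi_2$. These conditions determine it, because the 2--jets of
$1,\varphi_1,\varphi_2$ span those of all holomorphic sections wherever
both steps are defined. (This is Bianchi permutability \cite{BLPP}.)
The same operator therefore arises from the steps $\varphi_1$ and
$X_{\varphi_1}\varphi_2$. The latter section is parallel by Theorem
\ref{thm:intertwine}(2), so $N_2$ is harmonic.
\end{example}

\section{Darboux transforms of constant mean curvature surfaces}

Let $f: M\to\R^3$ have constant mean curvature $1$ and Gauss map $N$,
so that $df=-(dN)'$. We assume that $f$ is not part of a round sphere,
which means that $N$ is not conformal. An iterated dressing $\check N$
of $N$ gives the \emph{dressed surface} $\check f$, with
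$d\check f=-(d\check N)'$, and its parallel surface $\check f+\check N$.

By the Sym--Bobenko formula \cite[Theorem 4.1]{BDLQ}, $f$ is a
translate of $-2\frac{d}{dt}\varphi_{e^{it}}\big|_{t=0}$, where
$\varphi_\lambda$ is $d_\lambda$--parallel and $\varphi_1=1$.
Differentiating $\Lambda\varphi_\lambda=\varphi_\lambda\lambda$ gives
$\Lambda f=f-2i$. Together with \eqref{eq:real} this shows that
\begin{equation}\label{eq:pencil}
P=\H+f\H\quad\text{is unipotent.}
\end{equation}

We also need Bobenko's formulas \cite{Bob} for the other space forms,
which we state in our notation. Let $h$ be a conformal immersion of a
disc into $S^3$ or $H^3$, of curvature $\varepsilon=\pm1$, with
constant mean curvature $H$ and metric $4w^2|dz|^2$. Put
$H_\pm=H\pm\sqrt{-\varepsilon}$. The Gauss--Codazzi equations of $h$
are the equations \eqref{eq:flat} for the chain
\begin{equation}\label{eq:spaceform}
b=\tfrac12\del\log w,\qquad a_1=H_+w,\qquad c_1=H_-w,
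\end{equation}
where $a_0w\,dz^2$ is a fixed multiple of the Hopf differential. Let
$(E_+)$ be the system \eqref{eq:dirac}, \eqref{eq:lambda} of this chain
at $\lambda=1$, and let $(E_-)$ be obtained from it by exchanging $H_+$
and $H_-$. Up to an isometry we then have $h=\chi_1\invers\chi_2$, as
follows.
\begin{itemize}
\item For the unit sphere $S^3\subset\H$, the functions $\chi_1$ and
$\chi_2$ are solutions of unit length of $(E_+)$ and $(E_-)$
respectively.
\item For $H^3$, they are the columns of a unimodular fundamental
solution $\Phi$ of $(E_+)$. The quotient $\chi_1\invers\chi_2$ is the
hermitian matrix $\Phi^*\Phi$, read in the half space model
$\C+j\R_{<0}$.
\end{itemize}
In the second case $\chi_1j$ solves $(E_-)$. So in both cases
$\chi_1\H+\chi_2\H$ contains nowhere vanishing solutions of $(E_+)$ and
of $(E_-)$.

\begin{theorem}\label{thm:cmck}
Let $f: M\to\R^3$ have constant mean curvature $1$ and not be part of a
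round sphere. Suppose that an immersed $k$--step Darboux transform
$f_k$ of $f$ is M\"obius congruent to a surface $h$ of constant mean
curvature $H$ in $\R^3$, $S^3$ or $H^3$. Then the space form is $\R^3$
and $H\neq0$. Moreover, $h$ is similar to a surface obtained from $f$
by at most $k$ simple factor dressings, or to the parallel surface of
such a surface.
\end{theorem}
\begin{proof}
We work on a disc where the chain of $N$ is regular. Let $X$ be the
operator \eqref{eq:X}. It maps $P$ isomorphically onto $\H+f_k\H$.
After composing with the reflection in the 3--sphere which contains the
space form, if necessary, the M\"obius transformation preserves
orientation. Hence $h=\psi_1\invers\psi_2$ for a quaternionic basis
$\psi_1,\psi_2$ of $\H+f_k\H$.

By the Leibniz rule, $\psi_1g$ is $N_k$--holomorphic if and only if
$*dg=\psi_1\invers N_k\psi_1\,dg$. This holds for $g=h$, so
$\hat N=\psi_1\invers N_k\psi_1$ is the left normal of $h$. Thus
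\[
\tilde X=\psi_1\invers X
\]
maps $N$--holomorphic to $\hat N$--holomorphic sections, and it maps
$P$ isomorphically onto $\H+h\H$. The section $\tilde X1$ has no zeros.

Suppose that the space form is $S^3$ or $H^3$, and write
$h=\chi_1\invers\chi_2$ as above. The same use of the Leibniz rule in
\eqref{eq:diracH} shows that $\chi_1g$ solves the Dirac equation of
\eqref{eq:spaceform} if and only if $g$ is $\hat N$--holomorphic. So
$\chi_1\tilde X$ is an intertwiner which maps $P$ onto
$\chi_1\H+\chi_2\H$. By Lemma \ref{lem:regular} the chain
\eqref{eq:spaceform} is regular on a smaller disc, and in particular
$H_+H_-\neq0$. The solutions of $(E_+)$ and $(E_-)$ are eigenvectors of
its spectral shift, with eigenvalues $1$ and $H_-/H_+\ne1$. But by
\eqref{eq:pencil} and Corollary \ref{cor:eigen} only one eigenvalue can
occur in the image of $P$. This is a contradiction.

Hence $h$ lies in $\R^3$, and $\hat N$ is its harmonic Gauss map. By
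Lemma \ref{lem:regular}, $\hat N$ is not conformal, so that $H\neq0$.
Applying \eqref{eq:pencil} to $Hh$ shows that $\H+h\H$ is unipotent.
Theorem \ref{thm:intertwine} for $\tilde X$ now gives
$\hat N=\pm q\check Nq\invers$, where $\check N$ is the result of at
most $k$ simple factor dressings. According to the sign,
$H\,dh=-(d\hat N)'$ is equal to $q\,d\check f\,q\invers$ or to
$q\,d(\check f+\check N)\,q\invers$.
\end{proof}

\begin{theorem}\label{thm:cmc1}
Let $f: M\to\R^3$ have constant mean curvature $1$ and not be part of a
round sphere. For an immersed Darboux transform $f^\sharp$ of $f$ the
following are equivalent:
\begin{enumerate}
\item $f^\sharp$ is a $\mu$--Darboux transform of $f$;
\item $f^\sharp$ has constant real part, and its imaginary part has
constant mean curvature $1$;
\item $f^\sharp$ has harmonic left normal;
\item $f^\sharp$ is M\"obius congruent to a constant mean curvature
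surface in $\R^3$, $S^3$ or $H^3$.
\end{enumerate}
\end{theorem}
\begin{proof}
By \cite[Theorem 3.6]{CLP}, (1) implies (2), and (2) clearly implies
(3) and (4). Theorem \ref{thm:one} shows that (3) implies (1). Assume
(4). By the previous proof, Theorem \ref{thm:intertwine} applies to the
first order operator $\tilde X=\psi_1\invers X_\varphi$. So $\tilde X$
commutes with the spectral shifts, and its kernel $\varphi\H$ is
$\Lambda$--invariant. As in the proof of Theorem \ref{thm:one}, some
$\varphi q$ is $d_\mu$--parallel with $\mu\ne1$, which is (1).
\end{proof}

\begin{rem}
This also describes the closed Darboux transforms of constant mean
curvature, whatever the topology of $M$. A Darboux transform descends
to $M$ exactly when $\varphi\H$ is invariant under deck transformations
\cite{BLPP}. By Theorem \ref{thm:cmc1} we may take $\varphi$ to be
$d_\mu$--parallel. If $\mu\in S^1$, then $f^\sharp$ is a translate of
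the parallel surface $f+N$ \cite[Theorem 3.6]{CLP}. Otherwise
$\varphi\C$ is the space of all $d_\mu$--parallel sections in
$\varphi\H$, and so it is a common eigenline of the holonomy of
$d_\mu$.
\end{rem}

\end{document}
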